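\documentclass[aps,prl,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Asymptotically Exact Many-Body Theory of Lattice Induced Resonances in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the many-body Hamiltonian of one-dimensional bosons at a lattice induced resonance from the continuum Schr\"odinger equation, with an error bound. At the first resonance, whose dimer has odd parity, a model with three states per site reproduces the exact dynamics at every filling up to two atoms per site. The admissible numbers of sites and of tunneling times grow exponentially with the square root of the lattice depth. We prove the hard-core constraint and determine all couplings. In a deep lattice with tunneling $J$, the atom-dimer coupling is $\sqrt{2/\ln2}\,J$ and the atom-dimer exchange is $2J/\ln2$, whatever the shape of the barriers. The same theorem holds at the higher resonances under one explicit condition on three harmonically trapped atoms.
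\end{abstract}

\maketitle

Attractive atoms in an optical lattice can bind into dimers whose center of mass occupies an excited band. Tuning such a dimer to the energy of two atoms in the lowest band produces a lattice induced resonance~\cite{Kestner,vS}, and resonances of this kind have been seen in Mott insulators~\cite{Exp}. The interaction energy is then comparable to the band gap, so a many-body theory has to be built from correlated on-site states~\cite{Duan}.

For one-dimensional bosons, von Stecher, Gurarie, Radzihovsky and Rey~\cite{vS} proposed a model of hard-core atoms and dimers, and showed that the parity of the dimer controls their coupling. They computed this coupling numerically and tested the model for two particles. The exclusion of triply occupied sites was assumed. The atom-dimer exchange, which first acts for three particles, was left undetermined. Later resonance models are intended for low density or for two interacting atoms~\cite{Wall,Schneider}, and recent calculations treat two atoms in a few wells~\cite{Revuelta}. Occupation-dependent tunneling has been computed variationally or numerically for the lowest on-site states~\cite{Occ}, and a rigorous tight-binding reduction exists for the mean-field equation~\cite{Fukuizumi}. We know of no derivation that establishes the resonant model beyond two particles or bounds its error.

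In this Letter, we give such a derivation. At the resonance of the dimer with $n\ge1$ center-of-mass quanta [the $(n,0)$ dimer of Ref.~\cite{vS}], a site is empty ($|0\rangle$), holds an atom ($|1\rangle$), or holds a dimer ($|2\rangle$) with detuning $\epsilon_d$. The dynamics is generated by
\begin{equation}
H_{\rm eff}=\epsilon_d\sum_j|2\rangle\langle2|_j-J\sum_j\left(B^\dagger_{j+1,-}B_{j,+}+{\rm H.c.}\right),\qquad
B_{j,\pm}=|0\rangle\langle1|_j+(\pm1)^n\gamma\,|1\rangle\langle2|_j .
\label{Heff}
\end{equation}
For $n=1$ we prove that (i) this model is accurate for extensive particle numbers and exponentially long times, and (ii) triple occupancy and all band-changing collisions are off resonance. For $n\ge2$ and more than two atoms, the same conclusions require the three-body condition (T) below. For every $n$ we prove that (iii) $\gamma$ has the universal deep-lattice limit
\begin{equation}
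\gamma_n^2=\frac{2}{n\beta(n)},\qquad \beta(n)=\sum_{k=0}^\infty\frac{(-1)^k}{n+k},\qquad
\gamma_1^2=\frac2{\ln2},\quad \gamma_2^2=\frac1{1-\ln2}.
\label{gamman}
\end{equation}
In the notation of Ref.~\cite{vS}, Eq.~\eqref{Heff} fixes all the remaining parameters:
\[
g_{+1}=-\gamma J,\qquad g_{-1}=(-1)^ng_{+1},\qquad g_{ex}=-(-1)^n\gamma^2J,\qquad J_d=0 .
\]
The limits $\gamma_1=1.699$ and $\gamma_2=1.805$ are close to the values $1.72$ and $1.90$ computed there for a depth of $40$ recoil energies.

We consider $N$ bosons on a ring of $L\ge4$ sites,
\begin{equation}
H=\sum_\alpha\left[-\tfrac12\partial_\alpha^2+V(x_\alpha)\right]+g_{1D}\sum_{\alpha<\alpha'}\delta(x_\alpha-x_{\alpha'}),\qquad V(x)=\ell^2v(x/\ell).
\label{H}
\end{equation}
In our units $\hbar$, the atomic mass and the harmonic frequency of a well equal 1, and $\ell$ is the lattice constant. The profile $v$ is smooth, even, of period 1 and positive away from the integers, with $v(x)=x^2/2+bx^4+O(x^6)$ and $b\ne0$. A sinusoidal lattice of depth $V_0$ and recoil energy $E_R$ has $v=\sin^2(\pi x)/2\pi^2$ and $\ell^2=\pi^2\sqrt{V_0/E_R}$. In a harmonic well the $n$th resonance occurs at
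\[
g_{1D}=-\sqrt2\,\kappa_n,\qquad \kappa_n=2\,\Gamma\!\left(\tfrac{n+1}2\right)\big/\,\Gamma\!\left(\tfrac n2\right),
\]
and we take $g_{1D}$ in a small neighborhood of this value.

To define the site states, isolate one well by hard walls at $|x|=(1-\delta)\ell$, with $\delta$ small and fixed. Let $w>0$ be its one-atom ground state, with energy $\epsilon$. Let $\Psi(x,y)$ be its resonant dimer state, with energy $2\epsilon+\epsilon_d$ and parity $(-1)^n$. Both are real, normalized and extended by zero. We set
\begin{equation}
J=-w(\ell/2)\,w'(\ell/2),\qquad \gamma=\sqrt2\,\frac{f(\ell/2)}{w(\ell/2)},\qquad f(x)=\int w(y)\Psi(x,y)\,dy ,
\label{defs}
\end{equation}
and choose the sign of $\Psi$ so that $\gamma\ge0$. The function $f$ is the quasiparticle wave function of tunneling theory~\cite{Bardeen,Rontani}. A bar on $w$ or $\Psi$ means that it is smoothly cut off between $|x|=\ell/3$ and $\ell/2$ in each coordinate and renormalized. Placing $\bar w$ on the sites in state $|1\rangle$ and $\bar\Psi$ on those in state $|2\rangle$ defines an isometry $W$ from the $N$-particle space of Eq.~\eqref{Heff} into that of Eq.~\eqref{H}. The three-body condition is:

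\smallskip
\noindent(T) \emph{Three bosons in a harmonic trap with $g_{1D}=-\sqrt2\kappa_n$ have no internal energy in the set $\{1,0,-1,-2,\dots\}$.}
\smallskip

\noindent\textbf{Theorem.} \emph{Let $n=1$, or $N\le2$, or let} (T) \emph{hold. There are positive constants $\delta,c,p,\ell_0$, depending only on $v$ and $n$, such that for $\ell\ge\ell_0$ and $|\epsilon_d|\le Je^{c\ell^2}$,}
\begin{equation}
\left\|e^{-i(H-N\epsilon)t}\,W-W\,e^{-iH_{\rm eff}t}\right\|\le L^p\,e^{-c\ell^2}\,(1+J|t|)
\label{main}
\end{equation}
\emph{for all $L\ge4$, $N\le2L$ and $t$. For every $n$, $\gamma\to\gamma_n$ as $\ell\to\infty$ in this range of detunings.}
\smallskip

The norm is the operator norm, so the bound covers arbitrary superpositions of atoms and dimers. The proof first treats one site, then one bond, and finally the whole ring. It uses Agmon estimates and the interaction-matrix method of multiwell analysis~\cite{Semi,Simon}. These cannot be applied directly to the whole ring, because the model space is highly excited and is not separated from other states by a gap.

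We begin with the sizes of the tunneling tails. Put $D(x)=|\int_0^x\sqrt{2V}|$ and $D(\ell)=S\ell^2$, so that $D(x)+D(\ell-x)=S\ell^2$ for $0\le x\le\ell$. One-dimensional WKB estimates~\cite{Semi} give $w(x)=e^{-D(x)+o(\ell^2)}$ for $|x|\le3\ell/4$, and $J=e^{-S\ell^2+o(\ell^2)}$. We call a quantity
\[
\emph{small}\text{ if it is }O(e^{-c\ell^2}),\qquad
\emph{first order}\text{ if it is }O(e^{-(S-\eta)\ell^2}),\qquad
\emph{negligible}\text{ if it is }O(e^{-(S+c)\ell^2}).
\]
Here $\eta>0$ can be made as small as desired by decreasing $\delta$, while the rates $c>0$ do not depend on $\delta$. Constants may change from line to line, and powers of $\ell$ are absorbed in the exponentials. Thus first order times small is negligible, and negligible means $J$ times small. Taking the constant $c$ of the theorem below $\eta$ makes $\epsilon_d$ first order. We write $\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$, denote the dual norm by $\|\cdot\|_{-1}$, and read matrix elements of $H$ as quadratic forms.

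The inequality $|u(0)|^2\le a\|u'\|^2+Ca^{-1}\|u\|^2$, with $a$ of order $1/N$, and an integration by parts give
\begin{gather}
\langle u,Hu\rangle\ge\tfrac14\|\nabla u\|^2+\Big\langle u,\sum_\alpha V(x_\alpha)u\Big\rangle-CN^3\|u\|^2,\label{form}\\
{\rm Re}\,\langle\xi^2u,(H-E)u\rangle=\langle\xi u,(H-E)\xi u\rangle-\tfrac12\big\||\nabla\xi|\,u\big\|^2\label{IMS}
\end{gather}
for real Lipschitz $\xi$. Let $\varphi$ be a normalized eigenfunction of at most three atoms in the walled well, with bounded energy. Choose $\xi=\exp[(1-\eta)\sum_\alpha D(x_\alpha)]$. The left side of Eq.~\eqref{IMS} then vanishes, and the last term removes only the fraction $(1-\eta)^2$ of the potential. Since $V\ge C^{-1}x^2$ between the walls, we obtain, uniformly in $\ell$,
\begin{equation}
\big\|e^{(1-\eta)\sum_\alpha D(x_\alpha)}\varphi\big\|_1\le C .
\label{Agmon}
\end{equation}
With this decay and Eq.~\eqref{form}, the usual min-max argument for the harmonic approximation~\cite{Simon} applies. The low levels converge to those of the harmonic trap. For simple levels the eigenfunctions converge in $\|\cdot\|_1$, and the anharmonic shift is $b\ell^{-2}\langle\sum_\alpha x_\alpha^4\rangle+o(\ell^{-2})$. In particular, $\epsilon_d\to0$ forces $g_{1D}\to-\sqrt2\kappa_n$.

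We next determine $\gamma$. Project the equation for $\Psi$ onto $w(y)$ and set $F=f/w$. This gives
\[
\tfrac12(w^2F')'=g_{1D}w^2\Psi(x,x)-\epsilon_dwf ,
\]
and $w^2F'=wf'-fw'$ vanishes at the wall. The function $w$ decreases for $x>0$, because it is concave in the central allowed region and convex from there to the wall. Integrating from the wall therefore yields
\begin{equation}
|F'(x)|\le2|g_{1D}|\int_x^\infty|\Psi(y,y)|\,dy+\frac{C\sqrt\ell\,|\epsilon_d|}{w(x)}\le Ce^{-D(x)}+\text{small},\qquad 0\le x\le\ell/2+1 ,
\label{Fprime}
\end{equation}
where we used Eq.~\eqref{Agmon} and the trace theorem on the diagonal. Hence, within unit distance of the two barrier tops,
\begin{equation}
\sqrt2\,f(x)/w(x)=(\pm1)^n\gamma+\text{small}\qquad(x\approx\pm\ell/2),
\label{tail}
\end{equation}
with a small derivative. An atom leaving a resonant dimer thus has the same tail as a lone atom, multiplied by $\pm\gamma$. Equation~\eqref{Fprime} also allows us to take $\ell\to\infty$ at fixed $x$ first, and $x\to\infty$ afterwards. The limit of $\gamma$ is therefore $\sqrt2F(\infty)$, evaluated in the harmonic trap.

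The harmonic problem separates in $X=(x+y)/\sqrt2$ and $r=(x-y)/\sqrt2$~\cite{Busch}. Its relative ground state, of energy $\frac12-n$, is
\[
u_n(r)=e^{-r^2/2}\int_0^\infty z^{n-1}e^{-z^2-2|r|z}\,dz ,\qquad -u_n'(0^+)/u_n(0)=\kappa_n .
\]
Treating $n$ as continuous, we have $d\ln\kappa_n/dn=\beta(n)$. The Hellmann--Feynman theorem then gives
\[
\|u_n\|^2=u_n(0)^2\kappa_n\beta(n)=2^{-n}\sqrt\pi\,\Gamma(n)\beta(n),
\]
so that
\[
\frac{\Psi(x,y)}{w(x)w(y)}=\frac{H_n(X)\,e^{r^2/2}u_n(r)}{\sqrt{n!\,\Gamma(n)\beta(n)}}\ \longrightarrow\ \frac1{\sqrt{n\beta(n)}}\qquad(x\to\infty).
\]
The limit follows from $H_n(X)\sim(2X)^n$ for the Hermite polynomial and $e^{r^2/2}u_n\sim\Gamma(n)(2r)^{-n}$. The ratio is bounded by $C(1+|y|)^n$, so it may be averaged with the weight $w(y)^2$. This proves Eq.~\eqref{gamman}.

We now prove the hard-core constraint, that is, condition (T) for $n=1$, where $\kappa=\kappa_1=2/\sqrt\pi$. The three-boson spectrum has been studied numerically~\cite{Tempfli}, but here we need bounds. By Bose symmetry and parity, the internal motion reduces to the wedge $0<\theta<\pi/6$ in polar Jacobi coordinates $(\rho,\theta)$. Its energy form is
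\[
\frac12\int\left(|\nabla\psi|^2+\rho^2\psi^2\right)\rho\,d\rho\,d\theta-\frac\kappa2\int_0^\infty\psi(\rho,0)^2\,d\rho ,
\]
with a Neumann (even) or Dirichlet (odd) condition at $\theta=\pi/6$.

Without the trap, the ground state is McGuire's trimer $\exp[-2\kappa\rho\cos(\theta-\pi/6)]$~\cite{McGuire}, with energy $-2\kappa^2$ and $\langle\rho^2\rangle=5/(12\kappa^2)$. Dropping the trap gives a lower bound, and using this state as a trial function gives an upper bound. The lowest level thus lies in
\[
[-8/\pi,\ -8/\pi+5\pi/96]\subset(-2.55,-2.38),
\]
which contains no integer. It remains to show that every other level exceeds 1. An odd state can be extended by zero to the quadrant $0<\theta<\pi/2$, with a Dirichlet condition on the new edge. That problem separates and has ground energy $-\frac12+\frac32=1$. The extension vanishes on an open set and so is not the ground state. All odd levels therefore exceed 1.

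For even states write $\psi=\psi_0(\rho)+\sum_{k\ge1}\psi_k(\rho)\cos6k\theta$. Let $Q$ be the energy form minus $\|\psi\|^2$, divided by $\pi/6$. With $Z=3\kappa/\pi<1.08$,
\[
Q=\int\rho\,d\rho\,\Big\{\tfrac12\psi_0'^2+\big(\tfrac{\rho^2}2-1\big)\psi_0^2+\tfrac12\sum_{k\ge1}\Big[\tfrac12\psi_k'^2+\big(\tfrac{\rho^2}2+\tfrac{18k^2}{\rho^2}-1\big)\psi_k^2\Big]-\frac Z\rho\Big(\sum_{k\ge0}\psi_k\Big)^2\Big\}.
\]
A planar oscillator with frequency $\frac12$ and unit angular momentum has ground energy 1. That is, $-\frac12\Delta_\rho+1/(2\rho^2)+\rho^2/8\ge1$, where $\Delta_\rho$ is the radial Laplacian. The $k$th term, including its prefactor $\frac12$, may therefore be replaced by the lower bound $(35k^2+\frac34\rho^4)\psi_k^2/(4\rho^2)$. Define
\[
Y(\rho)=4Z\sum_{k\ge1}\big(35k^2+\tfrac34\rho^4\big)^{-1}.
\]
Then $1/Y\ge\rho+2.7$, as three elementary estimates show:
\begin{itemize}
\item For $\rho\le2.2$, dropping $\rho^4$ gives $1/Y>4.9$.
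\item For $2.2\le\rho\le3$, keeping $\rho^4$ only in the term $k=1$ gives $1/Y>6.1$.
\item For $\rho\ge3$, bounding the sum by the integral over $k>0$ gives $1/Y>\frac34\rho^2$.
\end{itemize}
Since $\rho Y<1$, the remaining quadratic form in the $\psi_k$ with $k\ge1$ is positive definite at each $\rho$. Minimizing over them replaces the attraction $Z/\rho$ acting on $\psi_0$ by $Z/\rho+Z/(Y^{-1}-\rho)\le Z/\rho+0.4$. Hence
\begin{equation}
Q\ge\langle\psi_0,(H_C-1.4)\psi_0\rangle,\qquad H_C=-\tfrac12\Delta_\rho+\tfrac12\rho^2-1.08/\rho ,
\label{HC}
\end{equation}
and $Q>0$ if $\psi_0=0$ and $\psi\ne0$.

To bound the second level of $H_C$, we compare with a quasi-exact solution of the type found by Taut~\cite{Taut}. Put $\mu=0.87615$. Direct substitution shows that $(1-1.77\rho)e^{-\mu\rho^2/2-0.39\rho}$ is an eigenfunction of
\[
H_*=-\tfrac12\Delta_\rho+\tfrac12(\mu\rho+0.39)^2-1.08/\rho
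\]
with eigenvalue $2\mu$. It has one node, so $2\mu$ is the second eigenvalue. Completing the square gives $H_C\ge H_*-0.39^2/[2(1-\mu^2)]$. The second eigenvalue of $H_C$ is therefore larger than $1.752-0.328>1.4$. By Eq.~\eqref{HC}, $Q$ is strictly positive whenever $\psi_0$ is orthogonal to the ground state of $H_C$. The second even level thus exceeds 1, which proves (T) for $n=1$.

We can now list the states that a single hop can reach. Starting from two neighboring sites of the model, one hop leads to the occupations $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$, $(3,0)$, $(3,1)$, or their mirror images. Measure harmonic energies from $\frac12$ per atom. An atom has the levels $k=0,1,\dots$. A pair has the levels $k-n$, and all its other levels are at least 1, by comparison with a Dirichlet condition at $r=0$. Condition (T) excludes zero energy for $(3,0)$ and $(3,1)$.

The only zero-energy states outside the model are therefore a dimer with $n-k$ quanta next to an atom in level $k$, for $1\le k\le n$. Anharmonicity detunes them. Using $x^4+y^4=(X^4+6X^2r^2+r^4)/2$, we find that the model state lies above such a state by
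\begin{equation}
\frac{3kb}{4\ell^2}\left[2n-3k-1+4\langle r^2\rangle\right]+o(\ell^{-2}).
\label{split}
\end{equation}
The virial theorem gives $\langle r^2\rangle=\frac12-n+1/[2\beta(n)]$, so $4\langle r^2\rangle=2/\ln2-2<1$ for $n=1$. For $n\ge2$, concavity of the ground energy in the squared trap frequency bounds $\langle r^2\rangle$ by its untrapped value, $1/(2\kappa_n^2)\le1/(2\pi)$. Hence $0<4\langle r^2\rangle<1$, and the bracket never vanishes. This gives the selection rule that we need:

\smallskip
\noindent(S) \emph{For each of the listed occupations, with $m$ atoms in total, the two decoupled wells have no level within $c/\ell^2$ of $m\epsilon$ other than the model state, if there is one.}
\smallskip

We turn to a single bond, with wells at $0$ and $\ell$ inside $\Omega=(-\ell/2,3\ell/2)$. Let $\sigma=(s,s')$ be a model configuration of the bond, with $m=s+s'\le4$ atoms and on-site energy $E_\sigma$. An assignment $\tau\in\{0,\ell\}^m$ of labeled atoms to the wells defines a product $\Phi_\tau$ of site functions. The symmetrized state is $\Phi_\sigma=M_\sigma^{-1/2}\sum_\tau\Phi_\tau$, where the sum has $M_\sigma=m!/(s!\,s'!)$ terms. Its barred version is $\bar\Phi_\sigma$.

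The residual $R_\tau=(H-E_\sigma)\Phi_\tau$ consists of kinks at the walls and of contact terms between the two groups of atoms. By Eq.~\eqref{Agmon}, $\|R_\tau\|_{-1}$ is first order. Indeed, $D\ge(S-\eta)\ell^2$ near a wall, and a contact at $x$ carries the weight $D(x)+D(\ell-x)=S\ell^2$. Let $R_\sigma=(H-E_\sigma)\Phi_\sigma$. Let $\chi$ be a smooth product cutoff that equals 1 on $[-\ell/4,5\ell/4]^m$ and is supported in $(-\ell/3,4\ell/3)^m$. Finally, let $h$ be the hopping term of this bond in Eq.~\eqref{Heff}. We claim that every symmetric function $u$ obeys
\begin{equation}
\Big|\Big\langle u,\ \chi R_\sigma-\sum_{\sigma'}h_{\sigma'\sigma}\bar\Phi_{\sigma'}\Big\rangle\Big|\le Ce^{-(S-\eta)\ell^2}\Lambda,\qquad
\Lambda=\sup_\phi\frac{|\langle\phi,(H-m\epsilon)u\rangle|}{\|\phi\|_1}+e^{-c\ell^2}\|u\|_1 ,
\label{bond}
\end{equation}
where $\phi$ runs over functions supported in $\Omega^m$. In the three steps of the proof, $O(\Lambda)$ allows for powers of $\ell$.

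First, $u$ is concentrated near the wells. Let $\mathcal B$ be the part of $[-\ell/3,4\ell/3]^m$ in which some coordinate is at least $\ell/8$ from both wells. Within distance $\ell/16$ of $\mathcal B$, the total potential exceeds $c\ell^2$. Use Eq.~\eqref{IMS} with $\xi=\zeta\exp[-c'\ell\,{\rm dist}(\cdot,\mathcal B)]$, where $\zeta$ drops from 1 to 0 between the distances $\ell/32$ and $\ell/16$. For a sufficiently small fixed $c'$, the gradient of the exponential is absorbed by the potential, and the term with $\nabla\zeta$ is small. The norm $\|u\|_1$ restricted to $\mathcal B$ is therefore $O(\Lambda)$. Let $\chi_\tau$ be a product cutoff equal to 1 when every coordinate is within $\ell/8$ of its well $\tau_\alpha$, and to 0 when some coordinate is beyond $\ell/4$. Then $\chi u=\sum_\tau\chi_\tau u+O(\Lambda)$ in $\|\cdot\|_1$.

Second, only single hops contribute. Fix an assignment $\tau$ of type $\sigma$. By symmetry, $\langle u,\chi R_\sigma\rangle=M_\sigma^{1/2}\langle\chi u,R_\tau\rangle$. The residual $R_\tau$ vanishes on the support of $\chi_\tau$. It is negligible on the support of $\chi_{\tau'}$ if $\tau'$ differs from $\tau$ in two or more atoms, because $2D(3\ell/4)\ge(S+c)\ell^2$.

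Suppose then that $\tau'$, of type $\sigma'$, differs from $\tau$ in one atom. On the support of $\chi_{\tau'}$, $H$ coincides with the Hamiltonian of two decoupled wells. Since $\nabla\chi_{\tau'}$ is supported in $\mathcal B$, the function $\chi_{\tau'}u$ solves the decoupled Schr\"odinger equation at energy $m\epsilon$ up to $O(\Lambda)$ in $\|\cdot\|_{-1}$. Rule (S) and the spectral theorem give
\[
\chi_{\tau'}u=M_{\sigma'}^{-1/2}\langle\bar\Phi_{\sigma'},u\rangle\,\Phi_{\tau'}+O(\Lambda)
\]
in $\|\cdot\|_1$. The first term is absent if $\sigma'$ contains a triply occupied site.

Third, we evaluate $\langle\Phi_{\tau'},R_\tau\rangle$ by Bardeen's argument~\cite{Bardeen}. Let atom 1 move from $0$ to $\ell$, and let $\vartheta(x_1)$ rise smoothly from 0 to 1 within unit distance of $\ell/2$. Both $(1-\vartheta)\Phi_{\tau'}$ and $\vartheta\Phi_\tau$ are small in $\|\cdot\|_1$, and $E_{\sigma'}-E_\sigma$ is first order. Up to negligible terms, therefore,
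\[
\langle\Phi_{\tau'},R_\tau\rangle\simeq\langle\vartheta\Phi_{\tau'},R_\tau\rangle-\langle R_{\tau'},\vartheta\Phi_\tau\rangle\simeq\frac12\int\vartheta'(x_1)\left(\Phi_{\tau'}\partial_1\Phi_\tau-\Phi_\tau\partial_1\Phi_{\tau'}\right).
\]
Now integrate over the other atoms. The left site leaves $w(x_1)$ if $s=1$ and $f(x_1)$ if $s=2$. The right site leaves $w(x_1-\ell)$ if $s'=0$ and $f(x_1-\ell)$ if $s'=1$. The Wronskian $\frac12[w(x-\ell)w'(x)-w(x)w'(x-\ell)]$ is constant and equals $-J$. By Eq.~\eqref{tail}, an $f$ on the left multiplies it by $\gamma/\sqrt2$, and an $f$ on the right by $(-1)^n\gamma/\sqrt2$, again up to negligible terms.

There are $s$ choices of the moving atom, and $s\sqrt{M_\sigma/M_{\sigma'}}=\sqrt{s(s'+1)}$ cancels the factors $1/\sqrt2$. The result is exactly $h_{\sigma'\sigma}$. Hops to the left follow by reflection, and Eq.~\eqref{bond} is proved.

It remains to assemble the bonds without a loss exponential in $N$. We may assume that $L^pe^{-c\ell^2}\le2$, since Eq.~\eqref{main} is otherwise trivial. Let $A^\dagger(\varphi)$ create a group of $k\le4$ bosons with wave function $\varphi$. For any state $\Theta$ of at most $N-k$ bosons,
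\begin{equation}
\|A^\dagger(\varphi)\Theta\|\le N^{k/2}\|\varphi\|\,\|\Theta\|,\qquad
\|A^\dagger(\varphi)\Theta\|_{-1}\le N^{k/2}\|\varphi\|_{-1}\|\Theta\| .
\label{create}
\end{equation}
The second bound also holds with the roles of the two norms on its right side exchanged. Define $\widetilde W$ like $W$, but with the unbarred site functions. Write each site function as the barred one plus a small tail, and expand in the set of sites that carry tails. The barred factors form an isometry, so Eq.~\eqref{create} gives
\begin{equation}
\|\widetilde W-W\|\le(1+CNe^{-c\ell^2})^L-1\le CNLe^{-c\ell^2}.
\label{WW}
\end{equation}
The same bound holds for any subset of sites.

The Hamiltonian contains only one- and two-body terms, and only neighboring site functions overlap. After the on-site energies are subtracted, the action of $H$ on $\widetilde W$ is thus a sum of two kinds of terms. In the first kind, one site function is replaced by its wall residual. In the second, two neighboring site functions are replaced by their contact term. The cutoffs $\chi$ assign each wall and each contact term to its bond. This assignment fails only where a further atom is more than $\ell/4$ from its own well, and by Eq.~\eqref{Agmon} such contributions are negligible. Each bond term is first order, so Eq.~\eqref{WW} allows us to put bars on all the other sites. We obtain
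\begin{equation}
(H-N\epsilon)\widetilde W-\widetilde WH_{\rm eff}\simeq\sum_{\rm bonds}\sum_\sigma A^\dagger\Big(\chi R_\sigma-\sum_{\sigma'}h_{\sigma'\sigma}\bar\Phi_{\sigma'}\Big)\,W_{\rm rest}\,\langle\sigma| .
\label{global}
\end{equation}
Here $\langle\sigma|$ acts on the two sites of the bond, and $W_{\rm rest}$ is the isometry for the remaining sites. The error, as an operator from the model space to $\|\cdot\|_{-1}$, is $L^p$ times negligible.

Let $P$ be the spectral projector of $H$ onto $|H-N\epsilon|\le e^{-S\ell^2/2}$. By Eq.~\eqref{form}, $\|u\|_1^2\le C\langle u,(|H-N\epsilon|+N^3)u\rangle$. By Eq.~\eqref{global}, $(H-N\epsilon)\widetilde W$ is $L^p$ times first order in $\|\cdot\|_{-1}$. The spectral theorem then gives
\begin{equation}
\|(1-P)\widetilde W\|\le L^pe^{S\ell^2/2}e^{-(S-\eta)\ell^2},
\label{PW}
\end{equation}
which is $L^p$ times small.

Now pair one term of Eq.~\eqref{global} with a normalized state $U=PU$, which satisfies $\|U\|_1\le CN^{3/2}$. Let $\Theta$ be any normalized state of $N-m$ atoms in the range of $W_{\rm rest}$. Define an $m$-body function $u$ by $\langle\phi,u\rangle=\langle A^\dagger(\phi)\Theta,U\rangle$. Then $\|u\|_1\le L^p$. If $\phi$ is supported in $\Omega^m$, its atoms never touch those of $\Theta$, so
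\[
\langle\phi,(H-m\epsilon)u\rangle=\langle A^\dagger(\phi)\Theta,(H-N\epsilon)U\rangle-\big\langle A^\dagger(\phi)[H-(N-m)\epsilon]\Theta,U\big\rangle .
\]
The first term is at most $L^p\|\phi\|$ times small, by the definition of $P$. So is the second, by Eq.~\eqref{create}, because $\Theta$ is built from barred functions that occupy disjoint cells and have small residuals. Hence $\Lambda$ in Eq.~\eqref{bond} is $L^p$ times small, uniformly in $\Theta$ and $U$. Summing over the $L$ bonds and their configurations gives
\[
\big\|(H-N\epsilon)P\widetilde W-P\widetilde WH_{\rm eff}\big\|\le L^pJe^{-c\ell^2}.
\]
Duhamel's formula now gives Eq.~\eqref{main} with $P\widetilde W$ in place of $W$. Equations~\eqref{WW} and \eqref{PW} let us replace $P\widetilde W$ by $W$, which completes the proof.

With all parameters fixed, the first resonance leads to definite predictions in the deep-lattice limit. In the two-body solution of Ref.~\cite{vS}, a pair with quasimomentum $K$ has relative hopping $t_K=2J|\cos(K\ell/2)|$ and coupling $g_K=2\gamma J|\sin(K\ell/2)|$. There are bound states on both sides of the continuum when $g_K^2>2t_K^2+|\epsilon_d|t_K$. At zero detuning this becomes $\tan^2(K\ell/2)>\ln2$.

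The exchange, $g_{ex}=2.885J$, is larger than the Bose--Hubbard value $-2J$ and has the opposite sign. For $|\epsilon_d|\gg J$, the relative motion of an atom and a dimer reduces to a chain with one bond enhanced by $\gamma^2$. The binding mechanism of Valiente, Petrosyan and Saenz~\cite{Valiente} then gives off-site trimers at $\epsilon_d\pm(\gamma^2+\gamma^{-2})J=\epsilon_d\pm3.23J$, to leading order in $J/\epsilon_d$.

At finite density, the signs in Eq.~\eqref{Heff} act as a change of statistics. For odd $n$ we have $B_{j,-}=e^{i\pi\hat n_j}B_{j,+}$, where $\hat n_j$ counts the atoms on site $j$. The model is then the constrained anyon-Hubbard model~\cite{Anyon} at statistical angle $\pi$, with the Bose factor $\sqrt2$ replaced by $\gamma$. The theorem shows that a static lattice with a single atomic species realizes it.

For odd $n$ the model also has the exact eigenstates $(\sum_j|2\rangle\langle0|_j)^M|0\cdots0\rangle$, with energies $M\epsilon_d$. On each bond the configurations $|2,0\rangle$ and $|0,2\rangle$ feed $|1,1\rangle$ with opposite amplitudes, while $|2,2\rangle$ is blocked. Towers of this type are known as scars of the spin-1 XY and constrained Bose--Hubbard models~\cite{Scars}. Here they are zero-momentum dimer condensates, with pair correlation $M(L-M)/[L(L-1)]$ at all distances. By Eq.~\eqref{main}, they remain stationary in the continuum gas for $Jt\ll L^{-p}e^{c\ell^2}$, even exactly on resonance.

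These results are asymptotic in the lattice depth and concern the strictly one-dimensional Hamiltonian~\eqref{H}. We have not estimated $c$ or $\ell_0$, so the theorem does not certify a particular experimental depth. One relevant scale is the splitting~\eqref{split}, which tends to $0.28E_R$ at the first resonance of a sinusoidal lattice and should exceed the excited-band tunneling. The theorem describes coherent dynamics and does not address equilibrium, since deeper clusters have lower energy. We have not proved (T) for $n\ge2$. For each such resonance, the many-body validity of Eq.~\eqref{Heff} is reduced to locating finitely many levels of three atoms in a harmonic trap.

\end{document}
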